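\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\IC}{\mathbb C}\newcommand{\IP}{\mathbb P}\newcommand{\IZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\begin{center}
{\LARGE Classification of Hyperconifolds and of the Groups\\[4pt]
Acting Freely on Canonical Threefold Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hyperconifold is a Gorenstein quotient of the threefold node by a finite group acting freely away from the singular point. Davies classified those for which the group is cyclic. We first classify all of them: with one exception, they correspond bijectively to spherical three-manifolds. We then drop the assumption that the covering singularity is a node. A finite group acts in this way on some Gorenstein canonical threefold singularity if and only if it is the fundamental group of a spherical three-manifold, or the quotient of such a group by its central involution. In particular, the local fundamental group of every rational Gorenstein threefold singularity is of this form. Finally, we show that non-trivial hyperconifold points on a projective threefold always have a projective crepant resolution.
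\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Multiply-connected Calabi--Yau threefolds are usually built as free quotients. When the covering space is deformed, the group may acquire a fixed point, and the covering space is then singular there. In the simplest case the singularity is a node, and its quotient is called a hyperconifold. Davies \cite[Theorem 3.1]{Dav} showed that the hyperconifolds with cyclic group are labelled by lens spaces, apart from one exceptional quotient by $\IZ_4$. Other groups appear just as naturally.

\begin{example}[The quaternion group]
The regular representation of $Q_8$ has coordinates $x_\psi$, one for each of the four characters $\psi$, and $y_1,\ldots,y_4$ on two copies of the two-dimensional representation. Four general quadrics $q_\psi$, transforming by the four characters, cut out a Calabi--Yau threefold in $\IP^7$ on which $Q_8$ acts freely \cite{Bea}. On the patch $x_1=1$, the equations with $\psi\ne1$ give $x_\psi=O(|y|^2)$ near the origin. The last equation becomes
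\[
0=a_0+a_1(y_1y_4-y_2y_3)+\ldots
\]
When $a_0=0$, the threefold has a node fixed by all of $Q_8$.
\end{example}

In general the singularity at the fixed point need not be a node. We shall allow it to be any Gorenstein canonical (equivalently, rational Gorenstein) singularity.

\begin{definition}
An \emph{isolated action} $(X,x,G)$ consists of a complex algebraic threefold $X$ with Gorenstein canonical singularities, and a finite group $G$ which fixes $x\in X$, acts freely on $X\setminus\{x\}$, and preserves a generator $\Omega$ of $\omega_X$. If $x$ is a node, the germ of $X/G$ is a \emph{hyperconifold}.
\end{definition}

We shrink $X$ around $x$ when convenient. The condition on $\Omega$ says that $X/G$ is Gorenstein. The singularity of $X$ need not be isolated. Call a finite subgroup $\Gamma\subset SO(4)$ \emph{spherical} if it acts freely on $S^3$. It then acts on the conifold $\cC=\{y_1^2+\cdots+y_4^2=0\}$.

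\begin{theorem}\label{th:hyper}
The hyperconifolds are the quotients $\cC/\Gamma$ with $\Gamma$ spherical, together with the exceptional quotient by $\langle\operatorname{diag}(i,i,i,-i)\rangle$. The assignment $\cC/\Gamma\mapsto S^3/\Gamma$ is a bijection between non-exceptional hyperconifolds up to analytic isomorphism and spherical three-manifolds up to diffeomorphism.
\end{theorem}

This is proved by linear algebra. Our main result is that hyperconifolds already account for every group that can occur at any canonical singularity.

\begin{theorem}\label{th:main}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item There is an isolated action $(X,x,G)$.
\item There is one with $X=\cC$ or $X=\cC/\{\pm1\}$.
\item $G\cong\Gamma$ for a spherical group $\Gamma$, or $G\cong\Gamma/\{\pm1\}$ for one containing $-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:link}
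Let $L$ be the link of a Gorenstein canonical threefold singularity. Then $\pi_1(L)$ is one of the groups in Theorem \ref{th:main}. The groups that occur as $H_1(L,\IZ)$ are exactly the finite cyclic groups and the groups $\IZ_2\times\IZ_{2m}$ with $m$ odd.
\end{corollary}

\begin{corollary}\label{cor:node}
If $(X,x,G)$ is an isolated action on a hypersurface singularity and $G$ is not cyclic, then $x$ is a node.
\end{corollary}

Non-abelian quotients of the conifold are not new. They appear in \cite{TY,BB,Ach}, and orbifolds by general finite subgroups of $SU(2)\times SU(2)$ are studied in \cite{Orb}. Theorem \ref{th:hyper} says that the list is complete and has no repetitions. As for other singularities, $G$ is cyclic when $X$ is smooth \cite{KN}, and canonical threefold singularities with an action of a two-torus are classified in \cite{BH}. In general it was known that $\pi_1(L)$ is finite \cite{Xu,TX}, and that it has an abelian subgroup of bounded index and rank at most three \cite{BFMS}. The group $H_1(L,\IZ)$ gives the one-form symmetry of the associated five-dimensional field theory, and has been computed in many cases; see for instance \cite{Wang}. I know of no earlier list valid for all Gorenstein canonical singularities.

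The paper is organised as follows. Section \ref{sec:conifold} describes the symmetries of the conifold and of other hypersurfaces. Section \ref{sec:hyper} classifies hyperconifolds and deals with the remaining double points. For higher multiplicity we compare two surfaces on which $G$ acts: a Koll\'ar component, whose use for fundamental groups is due to Xu \cite{Xu}, and the projectivised tangent cone, described by Reid \cite{Reid}. They are studied in Section \ref{sec:tools}, and Theorem \ref{th:main} is proved in Section \ref{sec:proof}. Section \ref{sec:res} treats resolutions, and Section \ref{sec:ex} contains the corollaries and a further example.

\subsubsection*{Notation}

The maximal ideal of $x$ is $\fm$, and $k$ is the multiplicity of $X$ at $x$. Rational curves and rational subvarieties are irreducible, and a point counts as a rational subvariety. A \emph{four-group} is a copy of $\IZ_2^2$; we count it as dihedral. A \emph{semi-invariant} is a non-zero vector spanning a $G$-invariant line. For singularities of pairs we follow \cite{KM}.

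\section{The conifold and other hypersurfaces}\label{sec:conifold}

Consider an isolated action at a singular point of embedding dimension four. In suitable analytic coordinates, $X=\{f=0\}\subset V=\IC^4$, the action is linear, and $f\circ g=\chi(g)f$ for a character $\chi$. Since $\Omega$ is a unit times the residue of $dy_1\wedge\cdots\wedge dy_4/f$, we have
\[
\chi=\det .
\]
At a node, the equivariant Morse lemma lets us take $f=y_1^2+\cdots+y_4^2$.

\begin{lemma}\label{lem:linear}
If $g\neq1$ fixes a non-zero vector, then $\dim V^g=1$ and $\chi(g)=1$. The only possible involution in $G$ is $-1$. If the quadratic part of $f$ has rank at least two, $G$ acts freely on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
The subspace $V^g$ meets $X$ only at the origin. So it is a line on which $f$ is not identically zero, and $\chi(g)=1$. An involution with $\dim V^g=1$ has determinant $-1$, which gives the second statement.

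For the third, we may assume that $g$ has odd prime order. It preserves the quadratic part of $f$, so two of its eigenvalues have product one. Since $\det g=1$, so do the other two. Then $\dim V^g$ is even, a contradiction.
\end{proof}

\section{The hyperconifold singularities}\label{sec:hyper}

\subsection{Classification of hyperconifolds}

\begin{proof}[Proof of Theorem \ref{th:hyper}]
The groups listed act freely on $V\setminus\{0\}$ and satisfy $\chi=\det$. Conversely, let $\cC/G$ be a hyperconifold. By Lemma \ref{lem:linear}, $G$ acts freely on $V\setminus\{0\}$. Taking discriminants in $f\circ g=\chi(g)f$ gives $\det^2=\chi^4$, so $\chi^2=1$. If $\chi$ is trivial, then $G\subset SO(4,\IC)$ is conjugate into $SO(4)$, and is spherical.

Suppose $\chi(g)=-1$. Then $g=iM$ with $M$ orthogonal of determinant $-1$, so $1$ is an eigenvalue of $M$. Hence $g^4=1$, and $g^2$ is an involution. Therefore $g^2=-1$ and $M^2=1$, and one of $\pm M$ is a reflection. If also $\chi(g')=-1$, then one of $\pm g^{-1}g'\in G$ is a product of two reflections. It fixes a non-zero vector, so $g'=\pm g$. Thus $G=\langle g\rangle$ is the exceptional group.

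The link $S^3\times S^2$ of $\cC$ is simply connected. So an isomorphism $\cC/G\cong\cC/G'$ lifts to an automorphism of the germ $\cC$ conjugating $G$ to $G'$, and its derivative conjugates them in $GL(V)$. The exceptional group is distinguished by its non-real character. Subgroups of $O(4)$ which are conjugate in $GL(V)$ are conjugate in $O(4)$. Hence $\cC/\Gamma\cong\cC/\Gamma'$ exactly when $S^3/\Gamma$ and $S^3/\Gamma'$ are isometric. By de Rham's theorem \cite{dR}, this holds exactly when they are diffeomorphic.
\end{proof}

\begin{remark}
The smoothing $\{f=t\}/\Gamma$ is diffeomorphic to $T^*(S^3/\Gamma)$. So $S^3/\Gamma$ is the vanishing cycle, as in the cyclic case.
\end{remark}

\subsection{The groups}

Every spherical group is conjugate in $O(4)$ to a subgroup of $U(2)$ \cite[\S4]{Sco}. Abstractly, the spherical groups are the products $\IZ_m\times P$ with $\gcd(m,|P|)=1$, where $P$ is trivial, binary dihedral, binary octahedral, binary icosahedral, $Q_8\rtimes\IZ_{3^j}$ with $j\ge1$, or $\IZ_{2l+1}\rtimes\IZ_{2^j}$ with $j\geq2$ and the generator acting by inversion \cite{Mil}. The following description is easier to use.

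\begin{definition}
A finite group is \emph{admissible} if it acts on $\IP^1$, not necessarily faithfully, with all stabilisers cyclic.
\end{definition}

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item[(a)] An admissible group of odd order is cyclic. An admissible $2$-group with more than one involution is dihedral.
\item[(b)] A group with a cyclic subgroup of odd order and index two is admissible.
\item[(c)] If $G/N$ is admissible and $\langle g,N\rangle$ is cyclic for every $g\in G$, then $G$ is admissible.
\item[(d)] The admissible groups are those in Theorem \ref{th:main}(3).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be admissible, and let $N$ be the kernel of its action on $\IP^1$. Every $g$ has a fixed point, so $\langle g,N\rangle$ is cyclic and $N$ is central. If $|G|$ is odd, then $G/N$ is cyclic and $G$ fixes a point. If $G$ is a $2$-group, then either $N\ne1$ contains all involutions, or $G\subset PGL(2,\IC)$. This proves (a).

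A group as in (b) is cyclic, or the product of a cyclic and a dihedral group of coprime orders; let it act through the dihedral factor. In (c), let $G$ act through $G/N$.

A spherical group $\Gamma\subset U(2)$ acts on $\IP^1$ with cyclic stabilisers, and so does $\Gamma/\{\pm1\}$. Conversely, let $G$ be admissible, and choose a faithful character of the kernel $N$. The group $H^2(G/N,\IC^*)$ is generated by the class of the projective representation on $\IC^2$. So $G$ acts on $\cO$ or on $\cO(1)$, with $N$ acting by the chosen character.

Twisting by the orbit of a point $b$ multiplies the character of $G_b$ on the fibre at $b$ by a faithful character of $G_b/N$. We can therefore make all the fibre characters faithful, and then make the degree $-n<0$ by twisting with general orbits. Now $G$ acts freely on $(\IC^2\setminus\{0\})/\IZ_n$, so it is the quotient of a spherical group by a central subgroup. In the list above, such a quotient only lowers $m$ or $j$, or divides by $\{\pm1\}$.
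\end{proof}

\subsection{Other double points}

\begin{lemma}\label{lem:three}
Let $G\subset GL(3,\IC)$ be finite and irreducible, with all abelian subgroups cyclic. In suitable coordinates, $G$ contains an element $g=\nu\Pi$ of $3$-power order, where $\nu\in\IC^*$ and $\Pi$ permutes the coordinates cyclically, and the following hold. Every semi-invariant cubic is a multiple of $y_1y_2y_3$. Every semi-invariant form of degree at most five is non-zero at some eigenvector of $g$.
\end{lemma}

\begin{proof}
The Sylow $3$-subgroups are cyclic. If $G$ were primitive, its image in $PGL(3,\IC)$ would contain $\IZ_3^2$ or be one of $A_5$, $A_6$, $PSL(2,7)$ \cite{Bli}. The first is impossible. In the other cases $[G,G]\subset SL(3,\IC)$ maps onto this image with kernel of odd order, and so contains a four-group.

Thus $G$ is monomial. Its diagonal subgroup is cyclic, and is not scalar, as it has index at most $6<3^2$. Take $g$ of $3$-power order permuting the axes, and rescale so that $g=\nu\Pi$. It centralises the $3$-part of the diagonal subgroup, but not the whole of it. So it acts non-trivially on a subgroup of prime order $p\ne3$, generated by
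\[
\sigma=\operatorname{diag}(\zeta,\zeta^r,\zeta^{r^2}),\qquad \zeta^p=1,\quad 1+r+r^2\equiv0\pmod p,\quad p\geq7 .
\]
Since $\sigma\in[G,G]$, semi-invariants are $\sigma$-invariant.

Put $\omega=e^{2\pi i/3}$. A monomial $y_1^ay_2^by_3^c$ of degree $n$, with $1\le n\le5$, is determined by $\alpha=a+b\omega+c\omega^2$. We have $|\alpha|\le n$ and $\alpha\equiv n$ modulo $1-\omega$. The monomial is $\sigma$-invariant exactly when $\alpha$ lies in the ideal $(p,\omega-r)\subset\IZ[\omega]$, of norm $p$. If $n=3$, this forces $\alpha=0$, because $3p>9$. Otherwise $\alpha$ generates the ideal, because $25/p<4$, and the congruence determines it up to a power of $\omega$. So there are at most three invariant monomials, permuted by $\Pi$. Their values at the eigenvectors $(1,\omega^j,\omega^{2j})$ form, after rescaling rows, the matrix $(\omega^{jln})_{j,l}$, which is invertible.
\end{proof}

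\begin{lemma}\label{lem:double}
For an isolated action with $k\le2$, either $G$ is cyclic or $x$ is a node.
\end{lemma}

\begin{proof}
A linear group acting freely away from the origin is cyclic if it preserves a line, and in particular if it is abelian. If $X$ is smooth and $G\subset SL(3,\IC)$ is not cyclic, Lemma \ref{lem:three} therefore applies. It gives $g=\nu\Pi$ with $\nu^3=1$, which fixes a non-zero vector. This is impossible.

Let $k=2$, and write $V=V_1\oplus V_0$ equivariantly, where $V_0$ is the radical of the quadratic part of $f$. If $\dim V_0=1$, then $G$ is cyclic by Lemma \ref{lem:linear}.

If $\dim V_0=2$, let $\epsilon$ be the sign of the action on the two isotropic lines of $V_1$. Then $\ker\epsilon$ is cyclic. Also $\det|_{V_1}=\epsilon\chi$, so $\det|_{V_0}=\epsilon$. If $G$ is not cyclic, $V_0$ is irreducible, and so is induced from $\ker\epsilon$. An element with $\epsilon=-1$ then has trace $0$ and determinant $-1$ on $V_0$. It fixes a non-zero vector, contrary to Lemma \ref{lem:linear}.

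If $\dim V_0=3$, we may take $f=w^2+h(y_1,y_2,y_3)$, where $h$ has order at most five because $X$ is canonical. If $w$ has character $\psi$, then $\chi=\psi^2$, so $\psi=\det|_{V_0}$. An element of prime order fixing a non-zero vector of $V_0$ has odd order and $\psi^2=1$, so it also fixes the $w$-axis, which is impossible. Hence $G$ acts freely on $V_0\setminus\{0\}$.

If $G$ is not cyclic, Lemma \ref{lem:three} gives $g=\nu\Pi$ on $V_0$, with $\nu^3\neq1$. Some power of $g$ is then the scalar $\omega$, for which $\psi=1$. So all terms of $h$ have degree divisible by three, and the leading term is a multiple of $y_1y_2y_3$. This gives $\nu^3=\chi(g)=\nu^6$, a contradiction.
\end{proof}

\section{Singularities of higher multiplicity}\label{sec:tools}

Fix an isolated action with $k\ge3$. We shall use the following consequence of the Lefschetz formula of \cite{BFQ}: an automorphism of finite order of a projective scheme has a fixed point if $H^0(\cO)=\IC$ and $H^i(\cO)=0$ for $i>0$.

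\subsection{Curves of genus one}\label{sec:genus}

By a \emph{genus one curve} we mean a projective Cohen--Macaulay curve $Z$, possibly non-reduced, with $\omega_Z\cong\cO_Z$ and $H^0(\cO_Z)=\IC$. For a proper subcurve $Z'$, duality gives
\begin{equation}\label{eq:sub}
H^1(\cO_{Z'})^*=\operatorname{Hom}(\cO_{Z'},\cO_Z)=0 .
\end{equation}
There are four possibilities.
\begin{enumerate}
\item $Z$ is a smooth elliptic curve.
\item $Z$ is a \emph{ring}, that is, a nodal cycle of $r\geq1$ rational curves.
\item $Z$ is reduced, and consists of $r$ rational curves through its only singular point. This point is a cusp for $r=1$, a tacnode for $r=2$, and $r$ general lines in $\IC^{r-1}$ for $r\geq3$.
\item $Z$ is non-reduced. By \eqref{eq:sub}, $Z_\red$ has arithmetic genus zero. So its components are smooth and rational, and its singularities are unions of coordinate axes.
\end{enumerate}
For the reduced cases see \cite[\S3.1 and Appendix A]{Smy}. In the last two cases, the incidence graph of the components and singular points of $Z_\red$ is a tree, and we say that $Z$ is of \emph{tree type}. A group acting on $Z$ then fixes a vertex of this bipartite tree.

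\subsection{Degeneration to a cone}

A \emph{Koll\'ar component} over a klt point is the exceptional divisor $S$ of a projective birational morphism $Y\to X$, which is an isomorphism away from that point, with $(Y,S)$ plt and $-S$ ample. In dimension three it is a rational surface with quotient singularities. We need three facts, from \cite{Xu} and \cite[\S\S2.3--2.4]{LX}.
\begin{itemize}
\item The log canonical threshold of an ideal cosupported at the point is computed by a Koll\'ar component.
\item Under a finite cover of germs which is \'etale in codimension one, a Koll\'ar component pulls back to a Koll\'ar component.
\item The graded ring $R=\bigoplus R_m$ associated to $\ord_S$ is finitely generated, $\operatorname{Proj}R=S$, and $X_0=\operatorname{Spec}R$ is klt.
\end{itemize}
Apply these to the ideal on $X/G$ generated by the norms of elements of $\fm$. We obtain a $G$-invariant Koll\'ar component $S$ over $x$ which computes $\operatorname{lct}(\fm)$. Let $A$ be its log discrepancy.

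The extended Rees algebra gives a $G$-equivariant flat family $\mathcal X\to\IC$, with coordinate $t$, general fibre $X$ and central fibre $X_0$. The form $\Omega\wedge dt$ vanishes to order $A$ along $X_0$. So $t^{-A}\Omega$ restricts to an invariant generator $\Omega_0$ of $\omega_{X_0}$, of degree $A$. In particular $X_0$ is Gorenstein and canonical.

\begin{lemma}\label{lem:free}
$G$ acts freely on $X_0\setminus\{0\}$. The stabiliser of every point of $S$ is cyclic.
\end{lemma}

\begin{proof}
Suppose that $g$, of prime order, fixes $y\neq0$. Choose a $g$-invariant $s\in R_m$, with $m>0$ and $s(y)=1$, and lift it to a $g$-invariant function $\tilde s$ on $X$. The hypersurface $\{t^{-m}\tilde s=1\}\subset\mathcal X$ is a flat family of surfaces $\Sigma_t$. The map $\IC^*\times\Sigma_0\to X_0$ is \'etale, so $\Sigma_0$ is smooth or Du Val at $y$. The same holds for $\Sigma_0/\langle g\rangle$, since $g$ preserves the residue of $\Omega_0/(s-1)$.

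Work in a small ball about the image of $y$, and take $t\neq0$ small. Then $\Sigma_t$ is connected. The surface $\Sigma_t/\langle g\rangle$ is simply connected, being a Milnor fibre of a Du Val singularity with some vanishing cycles collapsed. Hence $g$ has a fixed point on $\Sigma_t\subset X\setminus\{x\}$, a contradiction.

Finally, the stabiliser of a point of $S$ acts freely on the corresponding $\IC^*$-orbit and commutes with $\IC^*$. It therefore embeds in $\IC^*$.
\end{proof}

\begin{lemma}\label{lem:semi}
If $R_A$ contains a semi-invariant $u$, then $G$ preserves a point or a rational curve of $S$.
\end{lemma}

\begin{proof}
Contracting $\Omega_0/u$ with the Euler vector field gives a rational two-form $\eta$ on $S$. Its divisor is $-\Delta-\operatorname{div}u$, where $\Delta$ is the orbifold boundary of the cone and $\operatorname{div}u$ is an effective $\mathbb Q$-divisor. Let $C=-\operatorname{div}\eta$ on the minimal resolution of $S$. By the negativity lemma, $C$ is effective and its support contains the whole preimage of $\{u=0\}$. As an anticanonical divisor on a rational surface, $C$ is a genus one curve.

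Suppose the conclusion fails. Then $C$ has no invariant point or rational component, so it is elliptic or a ring. Moreover some $g\in G$ acts as a non-trivial translation, or rotates the ring non-trivially. This element has no fixed point on $C$, and acts trivially on $H^0(\omega_C)$. That space is spanned by the residue of $\eta$, so $g$ fixes $u$. Also $g$ has no fixed point on $\{u=0\}\subset S$, since a fixed point would lift to the tree of rational curves above it.

Now let $M=\operatorname{Proj}R[s]/(u-s^A)$, where $s$ is invariant of degree one. This graded ring is Gorenstein with $a$-invariant $-1$. So $H^0(\cO_M)=\IC$ and $H^i(\cO_M)=0$ for $i>0$, and $g$ has a fixed point on $M$. But $M$ is the union of $\{u=0\}\subset S$ and $\{u=1\}\subset X_0$. This contradicts Lemma \ref{lem:free}.
\end{proof}

\subsection{The tangent cone}

Let $X_1\to X$ be the blow-up of $\fm$, with exceptional Cartier divisor $E$. Since $k\geq3$, Reid's results \cite[(2.11)--(2.13)]{Reid} give the following; see also \cite[4.57, 5.35]{KM}. The variety $X_1$ is Gorenstein and canonical, and is crepant over $X$. The tangent cone is Gorenstein, and $E\subset\IP^k$ has degree $k$, with $\omega_E\cong\cO_E(-1)$. This isomorphism is induced by $\Omega$, so it is equivariant.

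A general hyperplane section $Z$ of $E$ is thus a linearly normal genus one curve. It lies on a general member of $|-E|$, which has Du Val singularities, so it has embedding dimension at most three everywhere.

The components of $E$ correspond to those of $Z$. From the list in Section \ref{sec:genus}, the singular curves of $E_\red$ are lines, and the incidence graph of components and singular curves is that of $Z$. The only exception is a ring with $r=2$, where the two components may meet along a smooth conic. If $Z$ is not smooth, all components of $E$ are rational, because their hyperplane sections are. Components are always given the reduced structure.

\begin{lemma}\label{lem:comp}
Let $F$ be a component of $E$.
\begin{enumerate}
\item[(a)] If $Z$ is not integral, $F$ is a plane, a Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve.
\item[(b)] An abelian subgroup of $G$ which preserves $F$ and fixes a smooth point of $F$ is cyclic.
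\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hyperplane section $Z_F$ of $F$ is isomorphic to $\IP^1$, by \eqref{eq:sub}. If $I$ is its ideal in $Z$, then $H^1(I)\cong H^1(\cO_Z)$, so $\operatorname{Hom}(I,\cO_Z)$ is one-dimensional. A non-zero map $I(1)\to\cO_Z$, multiplied by linear forms, would give two independent maps $I\to\cO_Z$. Hence $H^1(I(1))=0$, and $Z_F$ is a rational normal curve. So $F$ has minimal degree, and del Pezzo's classification applies \cite[\S8.1]{Dol}.

(b) We use the going-down argument of \cite{KS}. Blow up the point of $F$, and choose a fixed point on the exceptional line. This flag defines an invariant valuation of $\IC(X)$ with residue field $\IC$. Its centre on $Y$ is a fixed point of $S$, and Lemma \ref{lem:free} applies.
\end{proof}

Let $g\in G$ be an involution, and let $C\subset E$ be an irreducible curve fixed pointwise by $g$. Then $g$ acts on $\cO_E(1)|_C$ by a sign $\epsilon_C$. It also acts on a transverse slice of $X_1$ at a general point of $C$, which is smooth or Du Val, preserving its symplectic form. Let $n_C>0$ be the number of fixed points on the minimal resolution of the slice, and put
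\[
\delta_\pm=\sum_{\epsilon_C=\pm1}n_C\deg C .
\]

\begin{lemma}\label{lem:inv}
For every involution, $\delta_--\delta_+=4$. In particular, $g$ fixes a curve in $E$ pointwise. If $\delta_+=0$, the trace of $g$ on $\fm/\fm^2$ is $-3$.
\end{lemma}

\begin{proof}
Let $\tau(m)$ be the alternating trace of $g$ on $H^*(\cO_E(m))$. This is a quasi-polynomial of period two and degree at most two, and Serre duality gives $\tau(-1-m)=\tau(m)$. Hence
\[
\tau(m)=\alpha m(m+1)+\beta+(-1)^m\gamma(2m+1),\qquad \beta+\gamma=\tau(0)=1 .
\]
Summing over $0\le m<n$, the alternating trace on $H^*(\cO_{nE})$ is
\[
\alpha(n^3-n)/3+\beta n-(-1)^n\gamma n .
\]

We compute it again on an equivariant resolution of a projective compactification of $X_1$, chosen minimal over the generic points of curves in $E$. As $X_1$ has rational singularities, the answer is the difference of the holomorphic Lefschetz numbers of $\cO$ and $\cO(-nE)$. The action on $X_1\setminus E$ is free, so each fixed component maps into $E$ or misses it. Those that miss $E$ cancel, and those that map to points contribute bounded terms. Those over a curve $C$ contribute $-\epsilon_C^n\,n\,n_C\deg C/4+O(1)$. No component of $E$ is fixed pointwise, since $\Omega$ is invariant.

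Comparing the two expressions gives $\alpha=0$, $\beta=-\delta_+/4$ and $\gamma=\delta_-/4$. The trace on $\fm/\fm^2$ is $\tau(1)=\beta-3\gamma$.
\end{proof}

\section{Classification of the groups}\label{sec:proof}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ in Theorem \ref{th:main} are clear. By Lemma \ref{lem:groups}(d), it remains to prove that the group of an isolated action is admissible.

Throughout this section, $(X,x,G)$ is a counterexample with $|G|$ minimal. Subgroups of $G$ have isolated actions on $X$, and quotients $G/N$ have isolated actions on $X/N$. So all proper subgroups and proper quotients are admissible. By Theorem \ref{th:hyper} and Lemma \ref{lem:double}, $k\geq3$. We keep the notation of Section \ref{sec:tools}, and let $\Xi\subset E$ be the centre of $\ord_S$ on $X_1$.

\subsection{Reduction to four cases}

\begin{lemma}\label{lem:min}
The order of $G$ is not twice an odd number, and $G$ does not have exactly one involution. It acts faithfully on $S$, and preserves no point or rational curve there. The space $R_A$ contains no semi-invariant.
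\end{lemma}

\begin{proof}
A group of twice odd order has a subgroup of index two, so Lemma \ref{lem:groups}(a,b) excludes this. A unique involution $z$ is excluded by Lemma \ref{lem:groups}(c) with $N=\langle z\rangle$.

Let $N$ be the kernel of the action on $S$. Each $g$ has a fixed point on $S$, so $\langle g,N\rangle$ is cyclic by Lemma \ref{lem:free}. Hence $N=1$, again by Lemma \ref{lem:groups}(c). A fixed point on $S$ would make $G$ cyclic. The normalisation of an invariant rational curve would carry an action with cyclic stabilisers. The last statement now follows from Lemma \ref{lem:semi}.
\end{proof}

\begin{lemma}\label{lem:unique}
The only $G$-invariant rational subvariety of $E$ is $\Xi$. If $\Xi$ is a curve, the generic fibre of $S\dashrightarrow\Xi$ is birational to a smooth conic.
\end{lemma}

\begin{proof}
Every invariant rational subvariety $T\subset E$ is the centre of an invariant divisor over $X_1$ which is a rational surface. If $T$ is a surface, take $T$ itself. If $T$ is a point, pull back a Koll\'ar component from $X_1/G$.

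If $T$ is a curve, consider the minimal resolution of $X_1$ at its generic point. The geometric dual graph is a tree, whose centre is preserved by $G$ and by monodromy. If that centre is a vertex, take the corresponding divisor. If it is an edge, or if $X_1$ is generically smooth along $T$, blow up the corresponding curve. The result is generically a smooth conic bundle over $T$, and so is rational.

The centre of this divisor on $Y$ is an invariant unirational subvariety of $S$. By Lemma \ref{lem:min} it is all of $S$. So the divisor is $S$, which proves both statements.
\end{proof}

\begin{lemma}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item[(i)] $Z$ is reducible and of tree type, and $\Xi$ is a singular line of $E_\red$.
\item[(ii)] $E$ has two components, exchanged by $G$ and meeting along a smooth conic $\Xi$.
\item[(iii)] $\Xi=E=S$ is a del Pezzo surface with Du Val singularities, $A=1$, and $R$ is its anticanonical ring.
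\item[(iv)] $Z$ is non-reduced, and $\Xi$ is a component of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ were integral and singular, both $E$ and its singular line would be invariant, contrary to Lemma \ref{lem:unique}. If $Z$ is of tree type, $G$ fixes a vertex of the tree, which must be $\Xi$. When $Z$ is reduced, the singular line is such a vertex. This gives (i) or (iv).

Suppose that $Z$ is smooth or a ring. Let $D$ be a general hyperplane section of $X$ through $x$; it is normal. Its strict transform $D_1$ satisfies $K_{D_1}+Z=0$. By inversion of adjunction \cite{Kaw}, $(D_1,Z)$ is log canonical, hence so is $D$, and hence so is $(X,D)$. As $X_1\to X$ is crepant, $\operatorname{lct}(\fm)=1$.

It follows that $\ord_S(\fm)=A$, and that $\Xi$ is a log canonical centre of $(X_1,E)$. So $\Xi$ is a point, a singular curve of $E$, or a component. If it were a point, $R_A$ would be one-dimensional, contrary to Lemma \ref{lem:min}.

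If $Z$ is smooth, we get $\Xi=E$. The tangent cone is then integral, so $\ord_S$ is the $\fm$-adic order, and (iii) holds. If $Z$ is a ring and the singular curves are lines, the incidence graph is an even cycle. Then $G$ fixes the vertex opposite $\Xi$, contrary to Lemma \ref{lem:unique}. The remaining possibility is (ii).
\end{proof}

\subsection{The centre is a curve}

In cases (i) and (ii), let $K$ be the kernel of the action on $\Xi\cong\IP^1$. By Lemma \ref{lem:unique}, $G/K$ is not cyclic, so it has even order. The group $K$ acts faithfully on a general fibre of $S\dashrightarrow\Xi$.

\begin{lemma}\label{lem:four}
In cases (i) and (ii), $G$ contains a four-group.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:min}, the Sylow $2$-subgroups have order at least four, so they are cyclic or quaternion, and every involution is a square. No non-cyclic subgroup of $PGL(2,\IC)$ has such Sylow subgroups, so $|K|$ is even.

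If $K$ is cyclic, its involution is central in $G$. It is then the only involution, contrary to Lemma \ref{lem:min}. Otherwise $K$ is dihedral of order $2m$, with $m\ge3$ odd. Conjugation by $G$ preserves the pair of eigenvalues $\zeta^{\pm1}$ of a generator of $\IZ_m$ at its fixed points on a general fibre. So $G$ acts on $\IZ_m$ by $\pm1$, and squares act trivially. But the involutions of $K$ do not act trivially.
\end{proof}

\begin{lemma}
Case (i) does not occur.
\end{lemma}

\begin{proof}
Let $U\subset G$ be a four-group. It acts linearly on $\IP^k$, so it fixes two points of the line $\Xi$. Each component of $E$ has at most one singular point. By Lemma \ref{lem:comp}, $U$ therefore preserves no component through $\Xi$, and the number $r$ of these components is even. As $Z$ has embedding dimension at most three, either $r=2$, or $r=4$ and the transverse singularity of $E$ consists of four general lines in $\IC^3$.

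Suppose that an involution preserves no component through $\Xi$. It then fixes no other vertex of the tree, so $\Xi$ is the only curve it can fix pointwise. By Lemma \ref{lem:inv} it does fix $\Xi$ pointwise, and
\begin{equation}\label{eq:line}
\epsilon_\Xi=-1,\qquad n_\Xi=4 .
\end{equation}

If $r=2$, this applies to two involutions of $U$. So $U$ acts symplectically on a transverse slice $\IC^2/\Gamma_0$, and $U=\Gamma_1/\Gamma_0$ with $\Gamma_1\subset SL(2,\IC)$. Then $\Gamma_1$ is binary dihedral and $\Gamma_0$ is its commutator subgroup, so the slice has type $A_{2j-1}$. At least two involutions of $U$ preserve only the middle exceptional curve, and so have just two fixed points. This contradicts \eqref{eq:line}.

If $r=4$, some involution $z\in U$ preserves none of the four components. Linearise $z$ on the space $\IC^3$ containing a transverse slice. It has the form $\pm\operatorname{diag}(1,1,-1)$. The four branches form a complete intersection of multiplicity four and embedding dimension three. So the equation of $E$, which we may take to be anti-invariant by \eqref{eq:line}, has order two.

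Its quadratic part is then $y_3(ay_1+by_2)$. This vanishes on the four tangent directions, no three of which are coplanar. So two of them lie in the plane $y_3=0$, and are preserved by $z$. This is a contradiction.
\end{proof}

\begin{lemma}
Case (ii) does not occur.
\end{lemma}

\begin{proof}
Let $G_0$ be the subgroup of index two preserving both components. By Lemma \ref{lem:inv}, every involution outside $G_0$ lies in $K$. By Lemma \ref{lem:comp}, no four-group in $G_0$ has cyclic image in $G/K$, since it would fix two points of $\Xi$.

Suppose there is an involution $z\notin G_0$. Choose $b\in\Xi$ fixed by an involution of $G/K$, and let $P$ be a Sylow $2$-subgroup of $G_b$ containing $z$. Then $P\not\subset K$, so $|P|\geq4$ and $P\cap G_0$ contains a second involution. Since $P$ is a proper subgroup, it is admissible, and hence dihedral. The subgroup $P\cap G_0$ contains no four-group, so it is cyclic. Then $P\setminus G_0$ consists of involutions. These generate $P$ and lie in $K$, a contradiction.

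So all involutions lie in $G_0$. Let $P$ now be a Sylow $2$-subgroup of $G$. If $P\cap K\ne1$, it contains an involution central in $P$. By Lemma \ref{lem:four} this lies in a four-group, which has cyclic image in $G/K$. That is impossible, so $P$ embeds in $PGL(2,\IC)$ and is dihedral. It is generated by involutions, so $P\subset G_0$, although $G_0$ has index two.
\end{proof}

\subsection{The centre is a surface}

Write $F=\Xi$. The group $G$ acts faithfully on $F$, and preserves no point or rational curve of it.

\begin{lemma}
In case (iii), $F\cong\IP^1\times\IP^1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, every involution has $\delta_+=0$. Its trace on the $(k+1)$-dimensional space $R_1$ is thus $-3$. So $|G|$ is odd whenever $k$ is odd. Recall that $R_1$ has no semi-invariant, and that irreducible representations of a group of odd order have odd dimension. This excludes $k=3$.

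Let $k=4$. An involution has eigenvalues $1,-1,-1,-1,-1$, so it fixes a hyperplane section pointwise. Any two such sections meet, and stabilisers are cyclic, so the involution would be unique. Hence $|G|$ is odd and $R_1$ is irreducible. The pencil of quadrics through $F$ contains a semi-invariant, so a twist of $R_1$ by a character is self-dual. This is impossible for a group of odd order.

For $k\geq5$ we use the classification in \cite[\S\S8.4--8.5]{Dol}. A singular surface has either one singular point, or two joined by a line, so $F$ is smooth. The blow-ups of $\IP^2$ in one or two points have an invariant $(-1)$-curve. For $k=6$, the hexagon of lines gives a semi-invariant. For $k=5$, subgroups of odd order in $\operatorname{Aut}F=S_5$ are cyclic. For $k=9$, a subgroup of odd order in $PGL(3,\IC)$ preserves a point or a triangle \cite{Bli}, and a triangle gives a semi-invariant.
\end{proof}

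Now consider case (iv). By Lemma \ref{lem:comp}(a), $F$ is $\IP^2$ or $\IP^1\times\IP^1$, since the other surfaces have an invariant vertex or negative section. Let $H$ be the hyperplane class on $F$, let $e=H^2$, and let $d$ be the multiplicity of $F$ in $E$. Let $\Theta$ be the reduced union of those curves in $F$ which lie in another component of $E$ or in the singular locus of $X_1$.

\begin{lemma}\label{lem:theta}
The curve $\Theta$ is the support of an invariant effective divisor $B\sim-dK_F-H$, and $\Theta\cdot H\leq e+4$. Near any point of $F\setminus\Theta$, the threefold $X_1$ is smooth and $E=dF$.
\end{lemma}

\begin{proof}
Away from finitely many points, $X_1$ has a crepant minimal resolution. Write the pull-back of $E$ to it as $dF+E'$, and put $B=E'|_F$. Adjunction gives the class of $B$.

Let $v=\Theta\cdot H$. If $d=1$, then $v\le B\cdot H=2$. Suppose $d\geq2$. A general member of $|-E|$ pulls back to a smooth surface, and $Z$ pulls back to a non-reduced genus one curve $\widetilde Z$ on it. The support of $\widetilde Z$ is a tree with normal crossings. The hyperplane section $Z_F$ has self-intersection $-e-2$, and has $v$ neighbours in this tree. Let $C$ be their sum. Then $2Z_F+C\le\widetilde Z$, so \eqref{eq:sub} gives
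\[
0\leq\chi(\cO_{2Z_F+C})=\chi(\cO_{Z_F+C})+\chi(\cO_{Z_F})-Z_F\cdot(Z_F+C)=e+4-v .
\]

Let $y\in F\setminus\Theta$. Since $E$ is Cohen--Macaulay, it is locally connected in codimension one, so $E=dF$ near $y$. Take the local index-one cover on which $F$ becomes Cartier. It is klt, so the preimage of $F$ is Cohen--Macaulay, and stays connected when the single point over $y$ is removed. It is also \'etale over a punctured neighbourhood of $y$ in $F$, which is simply connected. So the cover is trivial. Thus $F$ is a smooth Cartier divisor at $y$, and $X_1$ is smooth there.
\end{proof}

\begin{lemma}
In case (iv), $F\not\cong\IP^2$.
\end{lemma}

\begin{proof}
Otherwise $H$ has degree one or two, and $\deg\Theta\le5$ by Lemma \ref{lem:theta}. Both $\cO_F(H)$ and $\omega_F$ are linearised, hence so is $\cO_{\IP^2}(1)$. Thus $G\subset GL(3,\IC)$. It is irreducible, and its abelian subgroups are cyclic by Lemma \ref{lem:comp}(b).

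By Lemma \ref{lem:three}, some $g\in G$ fixes a point $y\in F\setminus\Theta$, with eigenvalues $\omega,\omega^2$ on $T_yF$. Since $X_1$ is smooth at $y$ and $\Omega$ is invariant, the third eigenvalue on $T_yX_1$ is $1$. So $g$ fixes a curve transverse to $F$. This contradicts freeness on $X_1\setminus E$.
\end{proof}

In both remaining cases, then, $F=\IP^1\times\IP^1$. Let $\lambda$ and $\mu$ be the fibres of the first and second projections, and let $G_0$ be the subgroup preserving each ruling. Let $\Lambda$ be the set of lines along which $F$ meets other components of $E$; it is empty in case (iii). Lemma \ref{lem:inv} and the tree structure give:
\begin{equation}\label{eq:star}
\text{every involution fixes a curve in $F$ pointwise, or preserves a member of $\Lambda$.}
\end{equation}

\begin{lemma}\label{lem:lines}
If $\Lambda\ne\emptyset$, then $G=G_0$ and, after possibly exchanging the factors, $\Lambda$ consists of two fibres $\lambda$, and $G$ preserves a set of three fibres $\mu$.
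\end{lemma}

\begin{proof}
We are in case (iv), and may write $H=\mu+b\lambda$ with $b\geq1$. Lemma \ref{lem:theta} gives
\[
\Theta\cdot\mu+b\,\Theta\cdot\lambda\leq2b+4,\qquad B\cdot\lambda=2d-1 .
\]
So some orbit of components of $\Theta$ has odd intersection with $\lambda$. If $G=G_0$, this intersection is at least three, as there is no invariant section.

If $b\geq2$, then $G=G_0$ and $\Theta\cdot\mu\le4-b$. The members of $\Lambda$ are fibres $\lambda$, and there are at least two of them. So $b=2$, and $\Theta$ consists of two fibres $\lambda$ and three fibres $\mu$, as claimed.

Suppose $b=1$. We first show that $\Theta$ consists of three lines from each ruling. If $G=G_0$, the argument above applies to both rulings. So $\Theta$ has bidegree $(3,3)$, and the components horizontal for either projection form one orbit. Since $\Theta$ contains a line, the claim follows.

If $G\ne G_0$, then $\Theta$ has bidegree $(a,a)$ with $a\leq3$, and contains $n\geq1$ lines from each ruling. If $n=1$, the two lines meet in a fixed point. If $n=a=2$, parallel lines have different coefficients in $B$, and the two with the larger coefficient meet in a fixed point. If $n=2$ and $a=3$, the remaining conic is invariant. So $n=3$.

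Thus $G\subset S_3\wr\IZ_2$. The normal subgroup $\IZ_3^2$ has a fixed point on $F$, so $9\nmid|G|$ by Lemma \ref{lem:comp}(b). Some orbit on the nine nodes of $\Theta$ has odd size. It is a single node, or three nodes permuted by an element of order three. Three such nodes lie on a line of $F$ or on a unique smooth conic in $F$. Each possibility contradicts Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:comp}(b), $G$ cannot contain involutions of both forms $(a,1)$ and $(1,a')$, since they would generate a four-group with a fixed point.

If $G\neq G_0$, then $\Lambda=\emptyset$. By \eqref{eq:star}, an involution in $G_0$ has one of these two forms, and it has a conjugate of the other. So $|G_0|$ is odd, contrary to Lemma \ref{lem:min}.

Hence $G=G_0$. Let $G_i$ be its image on the $i$th factor, and let $K_i$ be the subgroup acting only on that factor. Neither $G_i$ is cyclic, as there is no invariant fibre. At least one $K_i$ has odd order.

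We may assume that $|K_2|$ is odd. If $\Lambda=\emptyset$, this holds by symmetry. Otherwise $G_2\cong S_3$ by Lemma \ref{lem:lines}. A normal subgroup $K_2$ of even order would then equal $G_2$, giving $G=G_1\times G_2$ with both $K_i$ of even order.

Let $a\in G_1$ be an involution preserving no member of $\Lambda$. Since $|K_2|$ is odd, it lifts to an involution $(a,a')\in G$, and \eqref{eq:star} forces $a'=1$. So $a\in K_1$. These involutions generate a subgroup of odd index in $G_1$. If $\Lambda=\emptyset$, this is true of every non-cyclic finite subgroup of $PGL(2,\IC)$. If $|\Lambda|=2$, then $G_1$ is dihedral, and is generated by the involutions exchanging the two lines.

It follows that $G_2\cong G/K_1$ has odd order, and so is cyclic. This contradiction completes the proof.
\end{proof}

\section{Singularity resolution}\label{sec:res}

The classification lets us extend \cite[Theorem 4.5]{Dav} to all groups, with no factoriality assumption. Blowing up first when the order is even goes back to \cite{Dav2}, and \cite{FS} treats further quotients of the node in a similar way.

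\begin{theorem}
A projective threefold whose singularities are hyperconifolds with non-trivial groups has a projective crepant resolution.
\end{theorem}

\begin{proof}
It suffices to find a crepant resolution of each $\cC/G$ with a relatively ample divisor supported over the singular point. These resolutions glue into the threefold. Their divisors, added to a large multiple of the pull-back of an ample divisor, then give an ample divisor.

If $|G|$ is odd, $G$ is cyclic, and the star subdivisions of \cite[Theorem 4.3]{Dav} give such a resolution. If $|G|$ is even, then $-1\in G$ by Lemma \ref{lem:linear}. The blow-up $M$ of the vertex of $\cC/\{\pm1\}$ is the canonical bundle of $\IP^1\times\IP^1$. The group $G/\{\pm1\}$ acts on $M$, preserving the volume form, and acts freely off the zero section.

By \cite{BKR}, a volume-preserving finite quotient of a smooth quasi-projective threefold has a projective crepant resolution. As $M/G$ is $\mathbb Q$-factorial, this resolution has an exceptional divisor which is ample over $M/G$ \cite[2.62]{KM}. Subtracting a large multiple of the pull-back of the image of the zero section makes it ample over $\cC/G$.
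\end{proof}

\section{Examples and applications}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:link}]
The group $\pi_1(L)$ is finite \cite{TX}. Each of its quotients is the group of a finite cover of an \'etale neighbourhood of the singularity, branched only at that point. This is an isolated action, so $\pi_1(L)$ and $H_1(L,\IZ)$ are admissible.

A non-cyclic abelian admissible group acts on $\IP^1$ through a four-group. The kernel has odd order, since otherwise it would contain every involution and the Sylow $2$-subgroup would be cyclic. This gives the stated list. All its members occur for hyperconifolds, with $\Gamma$ cyclic or $\Gamma=\IZ_m\times Q_8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:node}]
A canonical threefold hypersurface has $k\le3$, and Lemma \ref{lem:double} covers $k\le2$. If $|G|$ is even, then $-1\in G$ and $\chi(-1)=1$, so $k$ is even. If $|G|$ is odd, $G$ is cyclic by Theorem \ref{th:main}.
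\end{proof}

The last example shows that $\pi_1(L)$ need not be spherical, even for an isolated singularity.

\begin{example}[Polyhedral groups]
Let $G\subset PGL(2,\IC)$ be finite, and put $p=|G|+2$. Let $\phi$ be the product of the $G$-translates of a general section of $\omega_{\IP^1}^{-1}$. It is invariant and has simple zeros. In the total space of $\omega_{\IP^1}^{\oplus3}$, with fibre coordinates $a,b,c$, consider
\[
M=\{ab=\phi\,c^p\} .
\]
This threefold has $cA$ singularities and an invariant volume form. It is smooth on the complement $M^\circ$ of the zero section, where $G$ acts freely. Contracting the zero section gives an isolated action on an isolated singularity $X$, whose link is homotopy equivalent to $M^\circ$.

The fibres of $M^\circ\to\IP^1$ are reduced, so $\pi_1(M^\circ)$ is generated by the fundamental group of a general fibre. That fibre is a punctured $A_{p-1}$ singularity, whose fundamental group is generated by an orbit of the circle action $(a,b,c)\mapsto(ta,t^{-1}b,c)$. This action has fixed points in $M^\circ$ over the zeros of $\phi$, so its orbits are contractible in $M^\circ$. Hence the link of $X/G$ has fundamental group $G$. In particular $A_4$, $S_4$ and $A_5$ all occur.
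\end{example}

\begin{remark}
Theorem \ref{th:main} determines exactly which groups are quotients of some $\pi_1(L)$. Every spherical group and every finite subgroup of $SO(3)$ occurs as $\pi_1(L)$ itself. We have not decided this for the other groups $\Gamma/\{\pm1\}$, such as $\IZ_7\times A_5$. Nor do we determine which hyperconifolds occur on compact Calabi--Yau threefolds.
\end{remark}

\end{document}
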